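\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\lk}{lk}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\let\eps=\varepsilon

\title{Ramsey Graphs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

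\begin{document}
\maketitle

\begin{abstract}
A graph $G$ is Ramsey for a graph $H$ if one of the two colour classes in each
red/blue colouring of $E(G)$ contains $H$. We characterise the classes of
graphs that have Ramsey graphs of bounded treewidth, for any number of colours
and also when different graphs are sought in different colours. As a
consequence, for every $H$ of treewidth $k$ there is a graph of treewidth
bounded in terms of $k$ whose red/blue colourings all contain a red $H$ or a
blue $1$-subdivision of $H$. This settles a question of Kam\v{c}ev, Liebenau,
Wood and Yepremyan and extends a theorem of Ding, Oporowski, Sanders and
Vertigan on trees.
\end{abstract}

\section{Introduction}

We write $G\to(H_0,\dots,H_s)$ if, whenever the edges of $G$ are coloured with
$0,\dots,s$, there is an $i$ such that the edges of colour $i$ contain a copy
of $H_i$. If $G\to(H,H)$, then $G$ is a \emph{Ramsey graph} for $H$. The
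\emph{treewidth} $\tw(H)$ is the least $k$ such that $H$ is a subgraph of a
chordal graph whose cliques have at most $k+1$ vertices.

Tree-like graphs of bounded degree have Ramsey graphs with linearly many edges.
This is due to Beck~\cite{Beck} for paths, to Friedman and Pippenger~\cite{FP}
for trees, and to Kam\v{c}ev, Liebenau, Wood and Yepremyan~\cite{KLWY} for
graphs of bounded treewidth (see also~\cite{Berger}). It is natural to ask when
the Ramsey graph can itself be tree-like. It cannot always be: by another
result of~\cite{KLWY}, for every $K$ some tree has no Ramsey graph of treewidth
at most $K$.

The picture changes if a subdivision is accepted in one colour. Ding,
Oporowski, Sanders and Vertigan~\cite{DOSV} showed that for every tree $T$
there is a graph of treewidth two whose red/blue colourings all contain a red
$T$ or a blue subdivision of $T$. Kam\v{c}ev, Liebenau, Wood and
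Yepremyan~\cite[Question~5.3]{KLWY} asked whether the same holds for every
graph of treewidth $k$, with a host whose treewidth depends only on $k$. We are
not aware of earlier progress on this question. We show that the answer is yes,
even if the subdivision is prescribed and there are more colours.

\begin{theorem}\label{thm:sub}
For all $k,s\ge1$ there is $K$ with the following property. If $\tw(H)\le k$
and $H'$ arises from $H$ by subdividing every edge at least once, then some
graph $G$ with $\tw(G)\le K$ satisfies $G\to(H,H',\dots,H')$, where $H'$ is
listed $s$ times.
\end{theorem}

By the negative result above, we cannot take $H'=H$. Theorem~\ref{thm:sub} is a
special case of a complete description of when such hosts exist, which uses the
following parameter.

\begin{definition}
A \emph{layering} of a graph $F$ is an ordered partition $(L_0,L_1,\dots)$ of
$V(F)$ into possibly empty sets such that every edge lies inside a layer or
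between consecutive layers, and such that for $j\ge1$ and every component $C$
of $F[L_j]$, the set $N^-(C)$ of neighbours of $C$ in $L_{j-1}$ is a clique.

A \emph{frame} is a pair $(H,F)$ in which $H$ is a spanning subgraph of $F$. It
has \emph{depth} $0$ if $F$ has no edges. It has depth at most $d+1$ if $F$ has
a layering such that
\begin{enumerate}[label=(\roman*),nosep]
\item for odd $j$, no edge of $H$ joins $L_j$ to $L_{j+1}$, and
\item every frame $(H[L_j],F[L_j])$ has depth at most $d$.
\end{enumerate}
The \emph{gap depth} $\gd(H)$ is the least depth of a frame $(H,F)$.
\end{definition}

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[label=\upshape(\alph*),nosep]
\item For all $k,d,s\ge1$ there is $K$ such that, if $\tw(H_0)\le k$ and
$\gd(H_i)\le d$ for $1\le i\le s$, then some graph $G$ with $\tw(G)\le K$
satisfies $G\to(H_0,\dots,H_s)$.
\item Every graph of treewidth at most $K$ has a red/blue edge-colouring in
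which both colour classes have gap depth at most $K$.
\end{enumerate}
\end{theorem}

Thus a class of graphs has Ramsey graphs of bounded treewidth if and only if
its gap depth is bounded, and two colours are as hard as any fixed number. More
generally, we have the following.

\begin{corollary}\label{cor:char}
Let $s\ge1$ and let $\cH_0,\dots,\cH_s$ be classes of bounded treewidth, each
containing a graph with an edge. The following are equivalent.
\begin{enumerate}[label=\upshape(\roman*),nosep]
\item There is $K$ such that for all $H_0\in\cH_0,\dots,H_s\in\cH_s$, some $G$
with $\tw(G)\le K$ satisfies $G\to(H_0,\dots,H_s)$.
\item At most one of the classes has unbounded gap depth.
\end{enumerate}
\end{corollary}

Indeed, (ii) implies (i) by Theorem~\ref{thm:main}(a). If two classes have
unbounded gap depth, choose from each a graph of gap depth greater than $K$,
and choose from every other class a graph with an edge. Gap depth does not
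increase on passing to subgraphs, so the colouring of
Theorem~\ref{thm:main}(b), in the colours of those two classes, avoids all the
chosen graphs.

Lemma~\ref{lem:examples} below bounds the gap depth of the subdivisions in
Theorem~\ref{thm:sub}, which therefore follows from Theorem~\ref{thm:main}(a).
The same lemma gives a second application.

\begin{corollary}
For every fixed number of colours, graphs of bounded pathwidth have Ramsey
graphs of bounded treewidth.
\end{corollary}

The main work lies in Theorem~\ref{thm:main}(a), which rests on a partition
theorem for simplicial complexes (Theorem~\ref{thm:join}). The layerings we use
are close to the shadow-complete layerings of K\"undgen and
Pelsmajer~\cite{KP} and to those of Dujmovi\'c, Morin and Wood~\cite{DMW}. The
colouring in part~(b) is the familiar colouring by parity of breadth-first
layers, applied recursively. Our bound on $K$ in part~(a) is enormous, and we
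do not know how fast $K$ must grow.

\section{Preliminaries}

We first outline the main argument, and then prove Theorem~\ref{thm:main}(b)
and the bounds on gap depth needed above.

\subsection{Sketch of the proof of Theorem~\ref{thm:main}(a)}

Suppose that there are two colours, and that we want a red $H_0$ or a blue
$H_1$. By compactness we may work in an infinite graph of treewidth $K$ in
which every clique of size at most $K$ has infinitely many extensions. We
measure a family of cliques by its \emph{rank}, which is roughly the size up to
which cliques can be extended indefinitely inside the family.

Call a clique red- or blue-\emph{attachable} if it is completely joined in that
colour to a family of large rank. Every small clique splits into a
red-attachable part and a blue-attachable part. The difficulty is that
overlapping cliques may split in unrelated ways. Theorem~\ref{thm:join} shows
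that, nevertheless, the attachable cliques of one colour form a family of large
rank.

If that colour is always red, then repeated attachment produces a red family of
rank $k+1$, which contains $H_0$. Otherwise there are large families of
blue-attachable cliques, and we embed $H_1$ layer by layer. Even layers go into
such families, and odd layers go into the regions attached to them. The gaps
after the odd layers allow us to return to a region of large rank each time, so
the loss does not depend on the number of layers.

Section~\ref{sec:complexes} develops the notion of rank and proves
Theorem~\ref{thm:join}. The embedding is carried out in
Section~\ref{sec:proof}.

\subsection{Frames}

Each of the following statements is immediate by induction on $d$.

\begin{fact}\label{fact:frames}
The property of having depth at most $d$ is preserved by deleting edges from
$H$, by deleting vertices from both $H$ and $F$, and by disjoint unions. In a
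frame $(H,F)$ of depth at most $d$, every clique of $F$ has at most $2^d$
vertices. If $F$ is complete and has $d+1$ vertices, then $(H,F)$ has depth at
most $d$.
\end{fact}

The next lemma implies Theorem~\ref{thm:main}(b). The two properties of
breadth-first layers in its proof are known~\cite{DMW,KP}, and we include the
short arguments.

\begin{lemma}\label{lem:parity}
Let $F$ be a chordal graph whose cliques have at most $K+1$ vertices. Then
$E(F)$ can be split into two spanning subgraphs $F_1,F_2$ such that $(F_1,F)$
and $(F_2,F)$ have depth at most $K$.
\end{lemma}

\begin{proof}
The case $K=0$ is trivial. Let $K\ge1$, assume that $F$ is connected, and let
$L_j$ be the set of vertices at distance $j$ from a fixed vertex.

Let $C$ be a component of $F[L_j]$ with $j\ge1$, and suppose that distinct
$x,y\in N^-(C)$ are non-adjacent. Then $j\ge2$. A shortest $x$--$y$ path with
interior in $C$ and a shortest one with interior in $L_0\cup\dots\cup L_{j-2}$
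form an induced cycle of length at least four, which is impossible. Hence
$(L_0,L_1,\dots)$ is a layering.

Let $Q\subseteq L_j$ be a non-empty clique with $j\ge1$, and let $x\in L_{j-1}$
have as many neighbours in $Q$ as possible. Suppose that $v\in Q$ is not
adjacent to $x$, and let $y\in L_{j-1}$ be a neighbour of $v$. By the choice of
$x$, some $u\in Q$ is adjacent to $x$ and not to $y$. Since $xy$ is an edge,
$xuvy$ is an induced cycle, a contradiction. So $Q\cup\{x\}$ is a clique and
$|Q|\le K$.

Split the edges inside each layer by induction. Put the edges between $L_j$ and
$L_{j+1}$ into $F_1$ if $j$ is even and into $F_2$ if $j$ is odd. Then the
layering $(L_0,L_1,\dots)$ works for $F_1$, and $(\emptyset,L_0,L_1,\dots)$
works for $F_2$.
\end{proof}

\begin{lemma}\label{lem:two}
Let $X\subseteq V(H)$ and let $(H[X],F_0)$ be a frame of depth at most $d$.
Suppose that every component of $H-X$ has gap depth at most $d$ and that its
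neighbourhood in $X$ is a clique of $F_0$. Then $\gd(H)\le d+1$. In particular,
$\gd(H)\le\gd(H-v)+1$ for every vertex $v$.
\end{lemma}

\begin{proof}
Let $F$ be the union of $H$, of $F_0$, and of a frame of depth at most $d$ on
each component of $H-X$. Use the two layers $X$ and $V(H)\setminus X$.
\end{proof}

\begin{lemma}\label{lem:examples}
If $\tw(H)\le k$ and $H'$ arises from $H$ by subdividing every edge at least
once, then $\gd(H')\le\max\{k,2\}+1$. If $H$ has a path-decomposition with bags
of size at most $w$, then $\gd(H)\le w(w+3)/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:parity}, an edgeless graph forms a frame of depth at most $k$
with any chordal graph on the same vertices whose cliques have size at most
$k+1$. So paths have gap depth at most $2$: apply Lemma~\ref{lem:two} with $X$
consisting of every other vertex and with $F_0$ a path on $X$. The first
statement now follows from Lemma~\ref{lem:two} with $X=V(H)$ and with $F_0$ a
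chordal graph witnessing $\tw(H)\le k$.

For the second statement, put $g(w)=w(w+3)/2$ and use induction on $w$, the
case $w=0$ being trivial. We may assume that the bags are non-empty. Let $Y_1$
be the first bag, and let $Y_{t+1}$ be the first bag after $Y_t$ that is
disjoint from $Y_t$, as long as there is one. The $Y_t$ are pairwise disjoint,
every bag meets one of them, and no edge joins $Y_t$ to $Y_u$ when $u\ge t+2$.
Undefined $Y_t$ are taken to be empty.

Let $X=Y_1\cup Y_3\cup\cdots$, and let $F_0$ be the union of the complete
graphs on $Y_t\cup Y_{t+2}$ for odd $t$. The layering $(Y_1,Y_3,\dots)$ shows
that $(H[X],F_0)$ has depth at most $w$. For each component $C$ of $H-X$ there
is an odd $t$ such that $C$ occurs only in bags after $Y_t$, and before
$Y_{t+2}$ if that bag is defined. The neighbours of $C$ therefore lie in
$Y_t\cup Y_{t+2}$, and $C-Y_{t+1}$ has a path-decomposition with bags of size
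at most $w-1$. Hence $\gd(C)\le g(w-1)+w$, and Lemma~\ref{lem:two} gives
$\gd(H)\le g(w-1)+w+1=g(w)$.
\end{proof}

\section{Extendable complexes}\label{sec:complexes}

A \emph{complex} is a non-empty family of finite sets, called \emph{faces},
that is closed under taking subsets. Its \emph{vertices} are the elements of
its faces, and there may be infinitely many. The \emph{star} and the
\emph{link} of a face $Q$ of $\cK$ are the subcomplexes
\[
\cK[Q]=\{P:P\cup Q\in\cK\}\qquad\text{and}\qquad
\lk_\cK(Q)=\{P\in\cK[Q]:P\cap Q=\emptyset\}.
\]

\begin{definition}
A complex $\cK$ is \emph{$r$-extendable} if for every face $Q$ with $|Q|<r$
there are infinitely many $z$ with $Q\cup\{z\}\in\cK$. The \emph{rank}
$\rho(\cK)$ is the supremum of the integers $r$ for which $\cK$ has an
$r$-extendable subcomplex.
\end{definition}

Extendable complexes are analogous to winning strategies in the existential
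pebble game, whose connection with treewidth was studied by Dalmau, Kolaitis
and Vardi~\cite{DKV}. An $r$-extendable complex remains so if we delete
finitely many vertices, or all faces of size greater than $r$. In an
$r$-extendable complex, the link of a face $Q$ with $|Q|\le r$ is
$(r-|Q|)$-extendable.

\begin{fact}\label{fact:rank}
\leavevmode
\begin{enumerate}[label=\upshape(\roman*),nosep]
\item If $\cK$ is $a$-extendable and $\rho(\cA)<a$, then $\cK$ has a face of
size at most $a$ that is not in $\cA$.
\item If $\rho(\cA_1\cup\dots\cup\cA_c)\ge ca$, then $\rho(\cA_i)\ge a$ for
some $i$.
\item If $\rho(\cK)\ge k+1$, then every finite graph of treewidth at most $k$
has an injection into the vertices of $\cK$ that maps edges to faces.
\end{enumerate}
\end{fact}

\begin{proof}
If (i) failed, the faces of $\cK$ of size at most $a$ would form an
$a$-extendable subcomplex of $\cA$. Suppose that (ii) fails, and take a
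$ca$-extendable subcomplex of the union. By (i) we can successively choose
$Q_i\notin\cA_i$ of size at most $a$ in the link of $Q_1\cup\dots\cup Q_{i-1}$.
Then the face $Q_1\cup\dots\cup Q_c$ lies in no $\cA_i$, a contradiction. For
(iii), order the vertices of a chordal supergraph so that the earlier
neighbours of each vertex form a clique of size at most $k$. Embed them one at
a time into a $(k+1)$-extendable subcomplex, mapping cliques to faces.
\end{proof}

The following lemma, which we use twice, increases the rank by one.

\begin{lemma}\label{lem:stack}
Let $k\ge1$ and let $\cW\subseteq\cC$ be complexes. If
$\rho(\cC[Q]\cap\cW)\ge k$ for every $Q\in\cW$, then $\rho(\cC)\ge k+1$.
\end{lemma}

\begin{proof}
For each $Q\in\cW$ choose a $k$-extendable $\cE_Q\subseteq\cC[Q]\cap\cW$. The
sets $Q'\cup P$ with $Q'\subseteq Q\in\cW$ and $P\in\cE_Q$ form a subcomplex
$\cE$ of $\cC$. Let $E=Q'\cup P$ be such a set with $|E|\le k$. If $|P|<k$,
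then the infinitely many extensions of $P$ in $\cE_Q$ give infinitely many
extensions of $E$ in $\cE$. Otherwise $E=P\in\cW$, and $E\cup\{z\}\in\cE$ for
each of the infinitely many vertices $z$ of $\cE_E$. So $\cE$ is
$(k+1)$-extendable.
\end{proof}

The main result of this section strengthens Fact~\ref{fact:rank}(ii). It allows
each face to be divided among the complexes $\cA_i$, with no consistency
between the divisions of different faces.

\begin{theorem}\label{thm:join}
For all $c,k\ge1$ there is $J=J(c,k)$ with the following property. Let
$\cA_1,\dots,\cA_c$ be complexes. If every face of some $J$-extendable complex
can be written as $A_1\cup\dots\cup A_c$ with $A_i\in\cA_i$, then
$\rho(\cA_i)\ge k$ for some $i$.
\end{theorem}

We prove a fractional version, which is better suited to induction on $k$. An
\emph{$n$-weighted complex} is a complex $\cK$ together with, for each vertex
$x$, a probability measure $\mu_x$ on a set $S_x$ of size at most $n$, where
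the sets $S_x$ are pairwise disjoint. For $X\in\cK$ put
$S_X=\bigcup_{x\in X}S_x$, and write $\mu_x(A)$ for $\mu_x(A\cap S_x)$.

Let $\cA$ be any complex and let $X\in\cK$. A random subset $A$ of $S_X$ is a
\emph{$(\delta,\eta)$-sample} of $X$ for $\cA$ if
\[
\EE\mu_x(A)\ge\delta\ \text{ for all }x\in X
\qquad\text{and}\qquad
\PP(Q\subseteq A)\le\eta\ \text{ for all finite }Q\notin\cA.
\]
It is a \emph{strong $(\delta,\theta)$-sample} of $X$ for $\cA$ if
\[
\PP(\mu_x(A)<\delta/2)\le\theta\ \text{ for all }x\in X
\qquad\text{and}\qquad
\PP(Q\subseteq A)\le\theta\ \text{ for all finite }Q\notin\cA.
\]
Both properties are inherited by $A\cap S_{X'}$ for $X'\subseteq X$. Strong
samples are useful because they can be conditioned on any event of probability
much larger than $\theta$. We obtain them by a density increment.

\begin{lemma}\label{lem:strong}
For all $\delta,\theta\in(0,1]$ there is $\eta\in(0,1)$ such that for every $n$
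and every function $f$ from the positive integers to themselves there is $R$
with the following property. Suppose that every face of some $R$-extendable
$n$-weighted complex $\cK$ has a $(\delta,\eta)$-sample for $\cA$. Then, for
some $n'$, there is an $f(n')$-extendable $n'$-weighted complex in which every
face has a strong $(\delta,\theta)$-sample for $\cA$.
\end{lemma}

\begin{proof}
Let $\eps=\delta\theta/4$, $I=\lceil1/\eps\rceil$ and $\eta=\theta\eps^I$. For
$0\le i\le I$ put $\delta_i=\delta+i\eps$ and $\eta_i=\eta/\eps^i\le\theta$.
Define $r_I=1$ and $r_i=r_{i+1}f(nr_{i+1})$, and let $R=r_0$.

Let $\cK_i$ be the complex of faces of $\cK$ that have a
$(\delta_i,\eta_i)$-sample for $\cA$. Then $\cK_0=\cK$, while
$\cK_I=\{\emptyset\}$ because $\delta_I>1$. Hence there is $i<I$ with
$\rho(\cK_i)\ge r_i$ and $\rho(\cK_{i+1})<r_{i+1}$. Put $a=r_{i+1}$ and
$n'=na$, and let $\cK'\subseteq\cK_i$ be $af(n')$-extendable.

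We build an $f(n')$-extendable complex $\cK^*$ with the following two
properties. Its vertices are pairwise disjoint faces of $\cK'$, each of size at
most $a$ and not in $\cK_{i+1}$. Moreover, the union of the members of any face
of $\cK^*$ is a face of $\cK'$. Start from $\{\emptyset\}$ and add one vertex
at a time, scheduling the steps so that each face of size less than $f(n')$ is
extended infinitely often. To extend such a face, take the link of its union in
$\cK'$ and delete the finitely many vertices used so far. The result is
$a$-extendable, so by Fact~\ref{fact:rank}(i) it has a face of size at most $a$
outside $\cK_{i+1}$. This face is non-empty, and it is the new vertex.

Let $X$ be a vertex of $\cK^*$. Let $\mathcal P$ be the set of distributions of
random sets $A\subseteq S_X$ with $\PP(Q\subseteq A)\le\eta_{i+1}$ for all
$Q\notin\cA$. This set is non-empty, compact and convex. Since
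$X\notin\cK_{i+1}$, every member of $\mathcal P$ has
$\min_{x\in X}\EE\mu_x(A)<\delta_{i+1}$. By the minimax theorem, there is a
convex combination $\mu_X$ of the measures $\mu_x$ with $x\in X$ such that
\begin{equation}\label{eq:minimax}
\EE\mu_X(A)<\delta_{i+1}\quad\text{for every distribution in }\mathcal P.
\end{equation}
The sets $S_X$ and the measures $\mu_X$ make $\cK^*$ an $n'$-weighted complex.

Take a face of $\cK^*$, and let $A$ be a $(\delta_i,\eta_i)$-sample of its
union. Let $X$ be a vertex of this face and put $Y=\mu_X(A)$, so that
$\EE Y\ge\delta_i$. If $\PP(Y\ge\delta_{i+1})\ge\eps$, then the distribution of
$A\cap S_X$ conditioned on this event lies in $\mathcal P$ and violates
\eqref{eq:minimax}. Hence $\PP(Y\ge\delta_i+\eps)<\eps$. As $Y\le1$, it follows
that
\[
\EE(\delta_i-Y)_+\le\EE(Y-\delta_i)_+\le2\eps .
\]
Markov's inequality gives $\PP(Y<\delta/2)\le4\eps/\delta=\theta$. Since also
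$\eta_i\le\theta$, the sample $A$ is strong.
\end{proof}

\begin{proposition}\label{prop:frac}
For all $k\ge1$ and $\delta\in(0,1]$ there is $\eta=\eta(k,\delta)\in(0,1)$
such that for every $n$ there is $R=R(k,\delta,n)$ with the following property.
If every face of some $R$-extendable $n$-weighted complex has a
$(\delta,\eta)$-sample for $\cA$, then $\rho(\cA)\ge k$.
\end{proposition}

It is essential for the induction that $\eta$ does not depend on $n$.

\begin{proof}
For $k=1$ take $\eta=\delta/2$ and $R=1$. Each $S_x$ has a point that lies in a
sample of $\{x\}$ with probability at least $\delta$, and this point must be a
vertex of $\cA$. So $\cA$ has infinitely many vertices.

Assume the statement for $k$, for all values of $\delta$. Given $\delta$, set
\[
T=\lceil8/\delta\rceil,\qquad p=\binom T2,\qquad \gamma=\eta(k,p^{-2}),\qquad
\theta_t=\tfrac12\gamma^{T+1-t}\quad(1\le t\le T+1).
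\]
Let $\eta(k+1,\delta)$ be given by Lemma~\ref{lem:strong} for $\delta$ and
$\theta_1$. For a positive integer $n'$ define
\[
r=R(k,p^{-2},pn'),\qquad b=2^{2^{rn'}},\qquad r_{T+1}=r,\qquad
r_t=r+br_{t+1}\quad(1\le t\le T),
\]
and put $f(n')=r_1$. Let $R(k+1,\delta,n)$ be given by Lemma~\ref{lem:strong}
for $n$ and $f$.

Suppose that $\cA$ satisfies the hypothesis with these constants, but
$\rho(\cA)\le k$. Lemma~\ref{lem:strong} provides $n'$ and an $r_1$-extendable
$n'$-weighted complex $\cK_1$. Put $\cC_1=\cA$. We construct complexes
$\cC_1\supseteq\dots\supseteq\cC_{T+1}$ and
$\cK_1\supseteq\dots\supseteq\cK_{T+1}$ such that
\begin{equation}\label{eq:state}
\text{$\cK_t$ is $r_t$-extendable, and each of its faces has a strong
$(\delta,\theta_t)$-sample for $\cC_t$.}
\end{equation}
This holds for $t=1$. Suppose that it holds for some $t\le T$. Call $Q\in\cC_t$
\emph{wide} if $\cK_t$ has an $r_{t+1}$-extendable subcomplex in which every
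face has a strong $(\delta,\theta_{t+1})$-sample for $\cC_t[Q]$. The empty set
is wide, and subsets of wide sets are wide because their stars are larger. So
the wide sets form a complex $\cW_t\subseteq\cC_t$. Since $\rho(\cC_t)\le k$,
Lemma~\ref{lem:stack} gives $Q_t\in\cW_t$ with $\rho(\cC_t[Q_t]\cap\cW_t)<k$.
Let $\cC_{t+1}=\cC_t[Q_t]$, and let $\cK_{t+1}$ witness that $Q_t$ is wide.
This completes the construction.

For $t<u\le T$ we have $\cW_u\subseteq\cC_u\subseteq\cC_t[Q_t]$, and therefore
\begin{equation}\label{eq:disjoint}
\rho(\cW_t\cap\cW_u)<k .
\end{equation}
We now show that each $\cW_t$ is nevertheless dense.

\begin{claim}\label{claim:wide}
For $t\le T$, every $X\in\cK_t$ with $|X|\le r$ has a
$(\delta/4,\gamma)$-sample for $\cW_t$.
\end{claim}

\begin{proof}
Define the \emph{pattern} of a random set $A$ to be
$\{Q\subseteq S_X:\PP(Q\subseteq A)>\gamma\}$. There are at most $b$ patterns.
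For a pattern $\Pi$, let $\cN_\Pi$ consist of those $X'\in\lk_{\cK_t}(X)$ for
which $X\cup X'$ has a strong $(\delta,\theta_t)$-sample for $\cC_t$ with
pattern $\Pi$. Each non-empty $\cN_\Pi$ is a complex. By~\eqref{eq:state},
their union is $\lk_{\cK_t}(X)$, which is $br_{t+1}$-extendable. So by
Fact~\ref{fact:rank}(ii) we can fix $\Pi$ with $\rho(\cN_\Pi)\ge r_{t+1}$.

Let $Q\in\Pi$. Then $Q\in\cC_t$, because $\gamma>\theta_t$. Given
$X'\in\cN_\Pi$, take a corresponding sample $A$ of $X\cup X'$ and condition on
$Q\subseteq A$. This multiplies probabilities by at most $1/\gamma$, and
$P\notin\cC_t[Q]$ means that $P\cup Q\notin\cC_t$. Hence the conditioned set
$A\cap S_{X'}$ is a strong $(\delta,\theta_{t+1})$-sample of $X'$ for
$\cC_t[Q]$. It follows that $Q$ is wide, so $\Pi\subseteq\cW_t$.

Finally, $\emptyset\in\cN_\Pi$, so $X$ itself has a strong
$(\delta,\theta_t)$-sample $A$ with pattern $\Pi$. It satisfies
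$\PP(Q\subseteq A)\le\gamma$ for all $Q\notin\cW_t$, and
$\EE\mu_x(A)\ge(1-\theta_t)\delta/2\ge\delta/4$ for all $x\in X$.
\end{proof}

Let $D$ be the set of the $p$ pairs $(t,u)$ with $1\le t<u\le T$. Let $\cL$
consist of the faces of $\cK_T$ of size at most $r$. This complex is
$r$-extendable. We make it $pn'$-weighted by giving each vertex $x$ the set
$S_x\times D$ and the product $\mu'_x$ of $\mu_x$ with the uniform measure on
$D$. Define the complex
\[
\cA'=\bigl\{Q\times\{(t,u)\}:(t,u)\in D,\ Q\in\cW_t\cap\cW_u\bigr\}.
\]
For $X\in\cL$, take independent samples $A_1,\dots,A_T$ as in
Claim~\ref{claim:wide}. Independently choose $(t,u)\in D$ uniformly, and put
$A=(A_t\cap A_u)\times\{(t,u)\}$. Since $\binom j2\ge j-1$ for every integer
$j\ge0$, each $x\in X$ satisfies
\[
\EE\mu'_x(A)=\frac1{p^2}\sum_{(t,u)\in D}\EE\mu_x(A_t\cap A_u)
\ge\frac1{p^2}\Bigl(\sum_{t=1}^T\EE\mu_x(A_t)-1\Bigr)\ge\frac1{p^2}.
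\]
A set outside $\cA'$ either involves two elements of $D$, or has the form
$Q\times\{(t,u)\}$ with $Q\notin\cW_t$ or $Q\notin\cW_u$. In either case it is
contained in $A$ with probability at most $\gamma$. So $A$ is a
$(p^{-2},\gamma)$-sample of $X$ for $\cA'$.

By induction, $\cA'$ has a $k$-extendable subcomplex. Some $(t,u)\in D$ occurs
in infinitely many of its vertices. The faces made of these vertices again form
a $k$-extendable complex, because no face of $\cA'$ involves two elements of
$D$. Thus $\rho(\cW_t\cap\cW_u)\ge k$, contradicting~\eqref{eq:disjoint}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:join}]
Let $J=R(ck,1/c,1)$ and $\cA=\cA_1\cup\dots\cup\cA_c$. Make the given complex
$1$-weighted by setting $S_x=\{x\}$. For a face $A_1\cup\dots\cup A_c$, the set
$A_i$ with $i$ chosen uniformly at random is a $(1/c,0)$-sample for $\cA$.
Proposition~\ref{prop:frac} gives $\rho(\cA)\ge ck$, and
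Fact~\ref{fact:rank}(ii) finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:proof}

Fix $s\ge1$. In this section the two-element faces of a complex are coloured
with $0,\dots,s$, and subcomplexes inherit the colouring. We refer to colour
$0$ as red. A face is \emph{red} if all of its two-element subsets are red, and
a complex is \emph{red} if all of its faces are. For $Q\in\cK$ and a colour
$i$, let
\[
\cK^i(Q)=\{P\in\lk_\cK(Q):\text{every pair between $P$ and $Q$ has colour }i\}.
\]

\begin{definition}
A face $Q$ is \emph{$(i,w)$-attachable in $\cK$} if $\rho(\cK^i(Q))\ge w$. An
\emph{$(i,m)$-hub} of $\cK$ is an $m$-extendable subcomplex all of whose faces
are $(i,m)$-attachable in $\cK$.
\end{definition}

Subsets of attachable faces are attachable. Attachable faces and hubs of a
subcomplex of $\cK$ are also attachable faces and hubs of $\cK$. In the next
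lemma it is important that $a$ does not depend on $w$.

\begin{lemma}\label{lem:attach}
For every $m\ge1$ there is $a$ such that for every $w\ge1$ there is $r$ with
the following property. If $\cK$ is $r$-extendable and $\cL\subseteq\cK$ has
rank at least $a$, then for some colour $i$ the faces of $\cL$ that are
$(i,w)$-attachable in $\cK$ form a complex of rank at least $m$.
\end{lemma}

\begin{proof}
Let $a=J(s+1,m)$ and $r=a+J((s+1)^a,w)$. Consider $Q\in\cL$ with $|Q|\le a$.
Divide the vertices of $\lk_\cK(Q)$ into at most $(s+1)^a$ classes according to
the colours of their pairs with the vertices of $Q$. Every face of the link is
the union of its intersections with these classes. So by
Theorem~\ref{thm:join}, one class induces a subcomplex $\cN$ of the link with
$\rho(\cN)\ge w$. Let $Q_i$ be the set of vertices of $Q$ joined to that class
in colour $i$. Then $\cN\subseteq\cK^i(Q_i)$, so $Q_i$ is $(i,w)$-attachable,
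and $Q=Q_0\cup\dots\cup Q_s$. Now apply Theorem~\ref{thm:join} to an
$a$-extendable subcomplex of $\cL$ whose faces have size at most $a$.
\end{proof}

\begin{lemma}\label{lem:hub}
For all $k,m\ge1$ there is $B=B(k,m)$ such that every coloured complex of rank
at least $B$ has a red $k$-extendable subcomplex, or an $(i,m)$-hub for some
$i\ge1$.
\end{lemma}

\begin{proof}
We use induction on $k$. We may take $B(1,m)=1$, since faces of size at most
one are red. For the step, let $m'=\max\{m,B(k,m)\}$. Let $a$ be given by
Lemma~\ref{lem:attach} for $m'$, put $w=\max\{a,m\}$, and let $r$ be given by
that lemma for $w$. Set $B(k+1,m)=\max\{r,w\}$.

Passing to a subcomplex, we may assume that the given complex $\cK$ is
$B(k+1,m)$-extendable and has no $(i,m)$-hub with $i\ge1$. Let $\cC$ be the
complex of red faces of $\cK$, and let $\cW\subseteq\cC$ consist of those that
are $(0,w)$-attachable in $\cK$. Note that $\emptyset\in\cW$.

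Let $Q\in\cW$. Then $\cK^0(Q)$ has rank at least $a$. By
Lemma~\ref{lem:attach}, for some $i$ the faces of $\cK^0(Q)$ that are
$(i,w)$-attachable in $\cK$ form a complex $\cN$ of rank at least $m'$. As
$\cN$ contains an $(i,m)$-hub of $\cK$, we have $i=0$. The complex $\cN$ has no
hub of another colour with parameter $m$, so by induction it has a red
$k$-extendable subcomplex. This subcomplex lies in $\cC[Q]\cap\cW$.
Lemma~\ref{lem:stack} now gives $\rho(\cC)\ge k+1$.
\end{proof}

Call $\cK$ \emph{$(i,d)$-universal} if, for every frame $(H,F)$ of depth at
most $d$ and every finite set $Z$, there is an injection from $V(F)$ to the
vertices of $\cK$ outside $Z$ that maps cliques of $F$ to faces and edges of
$H$ to pairs of colour $i$.

\begin{lemma}\label{lem:embed}
For all $k\ge1$ and $d_1,\dots,d_s\ge0$ there is $M=M(k;d_1,\dots,d_s)$ such
that every coloured complex of rank at least $M$ has a red $k$-extendable
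subcomplex, or is $(i,d_i)$-universal for some $i\ge1$.
\end{lemma}

\begin{proof}
We use induction on $d_1+\dots+d_s$. If some $d_i$ is zero, then $M=1$
suffices. Otherwise, choose $m$ so that for every $i$ we have $m\ge2^{d_i}$ and
$m\ge M(k;d_1,\dots,d_i-1,\dots,d_s)$. Set $M=B(k,m)+sm$.

Suppose that $\cK$ is an $M$-extendable counterexample. No subcomplex of $\cK$
satisfies either alternative of the lemma. Hence, by induction,
\begin{equation}\label{eq:ind}
\text{every subcomplex of $\cK$ of rank at least $m$ is
$(i,d_i-1)$-universal for every $i\ge1$.}
\end{equation}

We first find a subcomplex $\cL$ and a colour $i\ge1$ such that
\begin{equation}\label{eq:hubs}
\text{$\lk_\cL(Q)$ has an $(i,m)$-hub for every $Q\in\cL$ with $|Q|\le m$.}
\end{equation}
Put $\cL_0=\cK$. For $i=1,\dots,s$ in turn, if \eqref{eq:hubs} fails for
$\cL_{i-1}$ and $i$, let $\cL_i$ be the link of a face for which it fails. If
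this happened $s$ times, then $\cL_s$ would be $B(k,m)$-extendable with no
$(i,m)$-hub for any $i\ge1$, contradicting Lemma~\ref{lem:hub}. So $\cL$ and
$i$ exist. Taking $Q=\emptyset$ in \eqref{eq:hubs} shows that $\rho(\cL)\ge m$,
so the empty face is $(i,m)$-attachable in $\cL$.

We show that $\cL$ is $(i,d_i)$-universal, which is a contradiction. Let $Z$ be
finite, and let $(H,F)$ have depth at most $d_i$, as witnessed by a layering
$(L_0,L_1,\dots)$. We define the injection $\varphi$ on the layers in order,
one component $C$ of $F[L_j]$ at a time, always avoiding $Z$ and the vertices
already used. We maintain the following two properties.
\begin{enumerate}[label=(E\arabic*),nosep]
\item Cliques of $F$ in the embedded part are mapped to faces of $\cL$, and
edges of $H$ in the embedded part are mapped to pairs of colour $i$.
\item For even $j$, the embedded cliques of $F[L_j]$ are mapped to faces that
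are $(i,m)$-attachable in $\cL$.
\end{enumerate}
Let $Q=\varphi(N^-(C))$, where $N^-(C)=\emptyset$ if $j=0$. By (E1) and
Fact~\ref{fact:frames}, $Q$ is a face of $\cL$ with $|Q|\le m$. The frame
induced on $C$ has depth at most $d_i-1$. So by \eqref{eq:ind} it can be
embedded, in colour $i$, into any subcomplex of rank at least $m$.

If $j$ is even, embed it into an $(i,m)$-hub of $\lk_\cL(Q)$, which exists
by~\eqref{eq:hubs}. This preserves (E2). No edge of $H$ joins $C$ to $N^-(C)$,
so the colours of the pairs between their images are irrelevant.

If $j$ is odd, then $Q$ is $(i,m)$-attachable by (E2), and we embed the frame
on $C$ into $\cL^i(Q)$. All pairs between $\varphi(C)$ and $Q$ then have colour
$i$.

In both cases the cliques of $F[C]$ are mapped to faces of $\lk_\cL(Q)$. Every
clique of $F$ that lies in the embedded part and meets $C$ is contained in
$C\cup N^-(C)$. Hence (E1) is preserved, and the embedding can be completed.
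\end{proof}

It remains to choose the host graph. Given $k$, $d$ and $s$, let
$K=M(k+1;d,\dots,d)$. Construct a countable graph $U$ by adding one vertex at a
time, joining each new vertex to a clique of size at most $K$. Schedule the
steps so that every such clique, including the empty one, is used infinitely
often. Every finite subgraph of $U$ has treewidth at most $K$, and the cliques
of $U$ form a $(K+1)$-extendable complex.

Let $\tw(H_0)\le k$ and $\gd(H_i)\le d$ for $1\le i\le s$, and colour the edges
of $U$ with $0,\dots,s$. By Lemma~\ref{lem:embed}, the complex of cliques has a
red $(k+1)$-extendable subcomplex or is $(i,d)$-universal for some $i\ge1$. In
the first case there is a red copy of $H_0$, by Fact~\ref{fact:rank}(iii). In
the second there is a copy of $H_i$ in colour $i$. Thus
$U\to(H_0,\dots,H_s)$. The graphs $H_i$ are finite, so by K\H{o}nig's infinity
lemma some finite subgraph $G$ of $U$ satisfies $G\to(H_0,\dots,H_s)$. This
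proves Theorem~\ref{thm:main}(a). \qed

\end{document}
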